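\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathscr M}
\newcommand{\dO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jh}{\widehat J}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{notation*}{Notation}
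\numberwithin{equation}{section}

\begin{document}

\title[Generic base point freeness for OG6-type]
{On the base point freeness of generic polarizations on OG6-type varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the polarization of a generic polarized irreducible symplectic
variety of OG6-type is base point free, whatever its square and its
divisibility. Results of this kind were so far confined to K3$^{[n]}$-type and
generalized Kummer type.

The main step is to show that all nef line bundles on O'Grady's sixfold over a
very general curve of genus two are base point free. For this we identify the
variety onto which the divisor of non-locally free sheaves contracts: it is a
product of two Kummer K3 surfaces. We also show that generic polarizations of
square at least $236$ are very ample.
\end{abstract}

\maketitle

\section{Introduction}

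This article is concerned with the linear system of the polarization on a
generic irreducible symplectic variety of OG6-type. We settle the first question
that any projective model of these varieties raises, namely whether this linear
system defines a morphism.

The model for such a statement is the case of surfaces.

\begin{proposition}[\cite{Mayer}]
Let $S$ be a K3 surface whose Picard group is generated by an ample line bundle
$D$. Then $D$ is base point free.
\end{proposition}

In higher dimension, Rie\ss\ \cite{Riess} proved that the generic polarization
is base point free in every moduli space of polarized varieties of
K3$^{[2]}$-type. Debarre \cite{Debarre} gave sufficient conditions for generic
base point freeness and very ampleness for K3$^{[n]}$-type in divisibility one
and two. Varesco \cite{Varesco} treated generalized Kummer type in dimensions
four, six and eight, up to finitely many cases, and Pilastro \cite{Pilastro}
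obtained sufficient conditions for both series in arbitrary divisibility.

All of these works obtain their sections from Hilbert schemes of points on a
surface, and the deformation class of O'Grady's sixfold \cite{OG03} has no such
member. With a view to explicit projective models, O'Grady \cite{OG22} computed
the commutator pairings of the theta groups of line bundles on OG6-type
varieties. To our knowledge, however, generic base point freeness has remained
open for this deformation type. General results concern only multiples of an
ample line bundle $D$: Fujita's freeness conjecture, for which a proof was
recently announced in \cite{OpenAI}, gives base point freeness of $7D$.

\bigskip

Let $\cM_{d,m}$ be the moduli space of pairs $(Y,D)$, where $Y$ is an irreducible
symplectic variety of OG6-type and $D$ is a primitive ample line bundle with
$q(D)=2d$ and $\dv(D)=m$. Our main result is the following.

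\begin{theorem*}[compare Theorem \ref{thm:main} and Theorem \ref{thm:va}]
Suppose that $\cM_{d,m}$ is non-empty, and let $(Y,D)\in\cM_{d,m}$ be generic.
Then $D$ is base point free. If $d\geq118$, then $D$ is very ample.
\end{theorem*}

For instance, a generic OG6-type variety with a polarization of square two has a
natural finite morphism to $\bP^{15}$. The word ``generic'' cannot be omitted (see
Remark \ref{rem:sharp}). The first assertion has no exceptions, whereas we do not
expect the bound $118$ to be optimal, and we do not decide very ampleness below
it.

Most of the work goes into one example, the sixfold $X$ which O'Grady attaches to
a Jacobian $J$ of dimension two with $\NS(J)=\bZ\cdot\Theta$.

\begin{theorem*}[compare Theorem \ref{thm:example}]
Every nef line bundle on $X$ is base point free.
\end{theorem*}

Section \ref{sec:basics} collects the known facts on OG6-type varieties that we
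use. As in \cite{Riess}, they reduce the problem to finding one base point free
line bundle for each pair $(d,m)$.

In Section \ref{sec:twofib} we find such line bundles for $m=1$ and $d\geq2$, by
writing the polarization as the sum of the classes of two Lagrangian fibrations.
The idea of producing two fibrations from a Picard lattice without walls appears
in \cite{KV}. A variant of this argument gives the statement on very ampleness.

In Section \ref{sec:example} we turn to $X$. Its nef cone has three generators
$H$, $L$ and $N$, of squares $2$, $0$ and $4$. We deal with $H$ by restricting
sheaves to translates of the theta curve. The base locus of $N$ is contained in
the divisor $B$ of non-locally free sheaves, whose geometry is the subject of
Section \ref{sec:geometry}. In Section \ref{sec:N} we combine this geometry with
the action of a finite group to show that $N$ has no base points. The main
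theorem follows in Section \ref{sec:final}.

\section*{General conventions}
The ground field is $\bC$. A statement about a ``generic'' point of a variety is
a statement about all points of some dense Zariski-open subset. Line bundles are
written additively, and on an irreducible symplectic variety we identify them
with their first Chern classes.

\section{Basic properties of OG6-type varieties}\label{sec:basics}

An \emph{irreducible symplectic variety} is a smooth, simply connected projective
variety whose space of holomorphic two-forms is spanned by a symplectic form. It
is of \emph{OG6-type} if it is deformation equivalent to the sixfold recalled in
Section \ref{ssec:OG}. We write $q$ for the Beauville--Bogomolov--Fujiki form and
$(\,,\,)$ for the associated bilinear form.

\subsection{The lattice}
For $Y$ of OG6-type, $(H^2(Y,\bZ),q)$ is isometric to
\[
\Lambda\coloneqq U^{\oplus3}\oplus\bZ\eps_1\oplus\bZ\eps_2,
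\qquad q(\eps_1)=q(\eps_2)=-2,
\]
see \cite{Rap}. Let $e_i,f_i$ be the standard isotropic basis of the $i$-th copy
of $U$. The \emph{divisibility} $\dv(\lambda)$ of $0\neq\lambda\in\Lambda$ is the
positive generator of $(\lambda,\Lambda)$. If $\lambda_0\in U^{\oplus3}$ is
primitive, then
\begin{equation}\label{eq:div}
\dv(a\lambda_0+b\eps_1+c\eps_2)=\gcd(a,2b,2c).
\end{equation}
Let $\mathrm O^+(\Lambda)$ be the group of isometries which preserve the
orientation of positive three-spaces.

\begin{lemma}\label{lem:orbits}
Let $\lambda\in\Lambda$ be primitive with $q(\lambda)=2d$. Then either
$\dv(\lambda)=1$, or $\dv(\lambda)=2$ and $d\equiv2,3\pmod4$. The
$\mathrm O^+(\Lambda)$-orbit of $\lambda$ is determined by $d$ and
$\dv(\lambda)$.
\end{lemma}
\begin{proof}
Write $\lambda$ as in \eqref{eq:div}. The divisibility is one if $a$ is odd. If
$a$ is even, it is two, $b$ and $c$ are not both even, and
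$d\equiv-b^2-c^2\pmod 4$. Hence $d$ and $\dv(\lambda)$ determine the class of
$\lambda/\dv(\lambda)$ in $\Lambda^\vee/\Lambda$, up to the element of
$\mathrm O^+(\Lambda)$ which exchanges $\eps_1$ and $\eps_2$. Now apply Eichler's
criterion \cite[Proposition 3.3]{GHS}.
\end{proof}

\begin{proposition}[Riemann--Roch, \cite{RO}]\label{prop:RR}
For a line bundle $D$ on a variety $Y$ of OG6-type,
\[
\chi(Y,D)=4\binom{\frac12q(D)+3}{3}.
\]
\end{proposition}

\subsection{Ample cones and Lagrangian fibrations}

\begin{definition}
A class $w\in\Lambda$ is a \emph{wall class} if $q(w)=-2$, or if $q(w)=-4$ and
$\dv(w)=2$.
\end{definition}

\begin{theorem}[\cite{MR}]\label{thm:MR}
Let $Y$ be of OG6-type.
\begin{enumerate}
\item The monodromy group of $H^2(Y,\bZ)$ is $\mathrm O^+(H^2(Y,\bZ))$.
\item Remove from the positive cone in $\Pic(Y)_\bR$ the hyperplanes $w^\perp$,
for all wall classes $w\in\Pic(Y)$. The ample cone is one of the resulting
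chambers.
\end{enumerate}
\end{theorem}

Up to monodromy, every chamber is the ample cone of a birational model
\cite[Sections 5 and 6]{Markman}. Together with the surjectivity of the period
map and the projectivity criterion \cite{Huy}, this has the following standard
consequence.

\begin{proposition}\label{prop:exist}
Let $P\subset\Lambda$ be a primitive sublattice of signature $(1,r)$. Let
$a\in P$ have positive square and be orthogonal to no wall class in $P$. Then
there is a variety $Y$ of OG6-type with an isometry $H^2(Y,\bZ)\cong\Lambda$,
under which $\Pic(Y)=P$ and $a$ is ample.
\end{proposition}

\begin{theorem}[{\cite[Section 7]{MR}, \cite{Mat}}]\label{thm:fibration}
Let $L$ be a primitive nef line bundle with $q(L)=0$ on a variety $Y$ of
OG6-type. Then $L=\pi^*\dO(1)$ for a Lagrangian fibration $\pi\colon Y\to\bP^3$.
In particular $L$ is base point free, and $h^0(Y,2L)=10$.
\end{theorem}

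In \cite{MR} the fibration is obtained on a birational model of $Y$. Since $L$ is
nef on both models, its two pullbacks to a common resolution agree by the
negativity lemma, and so the fibration is defined on $Y$ itself.

\subsection{Moduli of polarized varieties}
The next reduction is the one used in \cite{Riess} for K3$^{[2]}$-type.

\begin{proposition}\label{prop:deform}
Let $Y$ be of OG6-type and let $D\in\Pic(Y)$ be primitive with $q(D)=2d>0$ and
$\dv(D)=m$. If $D$ is base point free (respectively very ample), then so is the
polarization of a generic pair in $\cM_{d,m}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:orbits} and Theorem \ref{thm:MR}, the primitive classes with
invariants $(d,m)$ form a single monodromy orbit. Therefore $\cM_{d,m}$ is
connected \cite[Section 7]{Markman}. It is irreducible, because deformations of
pairs are unobstructed.

The line bundle $D$ is big and nef, so it has no higher cohomology, and its
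sections extend to all small deformations $(Y_t,D_t)$ of the pair. Hence $D_t$ is
base point free (respectively very ample). For very general $t$ the manifold
$Y_t$ is projective with $\Pic(Y_t)=\bZ\cdot D_t$, so that
$(Y_t,D_t)\in\cM_{d,m}$. Both properties are Zariski-open on $\cM_{d,m}$, again
by the vanishing of higher cohomology.
\end{proof}

\subsection{O'Grady's sixfold}\label{ssec:OG}
Let $C$ be a smooth curve of genus two whose Jacobian $J$ satisfies
$\NS(J)=\bZ\cdot\Theta$. Fix an embedding $C\subset J$ with class $\Theta$, and
let $\Jh\coloneqq\Pic^0(J)\cong J$. Let $M$ be the moduli space of Gieseker
semistable sheaves on $J$ of rank two with $c_1=0$ and $c_2=2$. Let
$M_0\subset M$ be the fibre over $(0,0)$ of
\[
M\to J\times\Jh,\qquad E\mapsto\Big(\sum c_2(E),\ \det E\Big).
\]
The blow-up $X\to M_0$ of the reduced singular locus is an irreducible symplectic
variety of dimension six \cite{OG03,LS}. It contains two distinguished prime
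divisors: the exceptional divisor $\Sigma$, and the closure $B$ of the locus of
stable sheaves which are not locally free. Let
$\mu\colon H^2(J,\bZ)\to H^2(X,\bZ)$ be Donaldson's homomorphism.

\begin{proposition}[\cite{Rap}]\label{prop:H2}
There is a class $\alpha\in H^2(X,\bZ)$ with $2\alpha=\Sigma$. The map $\mu$ is
an isometric embedding, and $H^2(X,\bZ)$ is the orthogonal sum of its image and
of $\bZ\alpha\oplus\bZ B$, where
\[
q(\alpha)=-2,\qquad(\alpha,B)=2,\qquad q(B)=-4.
\]
\end{proposition}

The group $G\coloneqq J[2]\times\Jh[2]$ acts on $M_0$ by translations and tensor
products, and thus it acts on $X$. It preserves $\mu(\Theta)$, $\Sigma$ and $B$,
so it acts trivially on $\Pic(X)$.

\section{Base point freeness via two Lagrangian fibrations}\label{sec:twofib}

For an integer $e\geq2$, consider the isotropic classes
\begin{equation}\label{eq:F}
F_1\coloneqq e_1,\qquad F_2\coloneqq e\cdot f_1+e_2,\qquad (F_1,F_2)=e.
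\end{equation}
They span a primitive sublattice of $U^{\oplus2}$.

\begin{lemma}\label{lem:nowall}
The lattice $\bZ F_1\oplus\bZ F_2$ contains no wall class.
\end{lemma}
\begin{proof}
We have $q(uF_1+vF_2)=2euv$. This is never $-2$, and it is $-4$ only for $e=2$
and the classes $\pm(F_1-F_2)$. These have divisibility one by \eqref{eq:div}.
\end{proof}

\subsection{Divisibility one}

\begin{proposition}\label{prop:divone}
For $d\geq2$, the polarization of a generic pair in $\cM_{d,1}$ is base point
free.
\end{proposition}
\begin{proof}
Take $e=d$. By Proposition \ref{prop:exist} and Lemma \ref{lem:nowall}, there is
a variety $Y$ of OG6-type with $\Pic(Y)=\bZ F_1\oplus\bZ F_2$ on which $F_1+F_2$
is ample. By Theorem \ref{thm:MR} its ample cone is the whole positive cone. So
$F_1$ and $F_2$ are nef, and hence base point free by Theorem
\ref{thm:fibration}. Their sum is base point free and primitive, of square $2d$
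and divisibility one. Now apply Proposition \ref{prop:deform}.
\end{proof}

\subsection{Very ampleness}

\begin{theorem}\label{thm:va}
If $d\geq118$ and $\cM_{d,m}\neq\emptyset$, then the polarization of a generic
pair in $\cM_{d,m}$ is very ample.
\end{theorem}

We first construct a suitable special pair.

\begin{lemma}\label{lem:special}
Under the assumptions of Theorem \ref{thm:va}, there is a pair
$(Y,D)\in\cM_{d,m}$ with primitive nef isotropic classes $F_1,F_2\in\Pic(Y)$,
such that $F_1+F_2$ is ample and $D-iF_1-jF_2$ is ample for all $0\leq i,j\leq4$.
\end{lemma}
\begin{proof}
Take $e=2$ in \eqref{eq:F}. Write $d=12y-s$ with $y$ even and $3\leq s\leq26$;
then $y\geq12$. If $m=1$, set $\xi\coloneqq e_3-sf_3$. If $m=2$, then $s=4l+1$ or
$s=4l+2$ by Lemma \ref{lem:orbits}, and accordingly we set
\[
\xi\coloneqq2(e_3-lf_3)+\eps_1\qquad\text{or}\qquad
\xi\coloneqq2(e_3-lf_3)+\eps_1+\eps_2.
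\]
In all cases $q(\xi)=-2s$, and the lattice $P$ spanned by $F_1,F_2,\xi$ is
primitive in $\Lambda$. The class $D\coloneqq6F_1+yF_2+\xi$ is primitive, of
square $2d$ and divisibility $m$.

Let $w=uF_1+vF_2+k\xi$ be a wall class. Lemma \ref{lem:nowall} gives $k\neq0$,
so
\[
2uv\geq sk^2-2\geq(s-2)k^2>0.
\]
Choose the sign of $w$ such that $u,v>0$. Then $(w,F_1)>0$ and $(w,F_2)>0$. By
Proposition \ref{prop:exist} there is a variety $Y$ with $\Pic(Y)=P$ on which
$F_1+F_2$ is ample, and by Theorem \ref{thm:MR} the classes $F_1$ and $F_2$ are
nef on $Y$.

Each of the classes $D-iF_1-jF_2$ in the statement has the form
$h=aF_1+bF_2+\xi$ with $a,b>0$ and $ab\geq16$. Thus $q(h)=4ab-2s>0$, and
\[
(w,h)=2(av+bu)-2sk\geq4\sqrt{abuv}-2s|k|
\geq2|k|\big(\sqrt{32(s-2)}-s\big).
\]
The right hand side is positive for $3\leq s\leq26$. So $h$ lies in the same
chamber as $F_1+F_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:va}]
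Let $(Y,D)$ be as in Lemma \ref{lem:special}. The two Lagrangian fibrations
define a morphism $\psi\colon Y\to\bP^3\times\bP^3$, which is finite since
$F_1+F_2$ is ample. Every scheme-theoretic fibre $W$ of $\psi$ is a complete
intersection of three divisors in $|F_1|$ and three divisors in $|F_2|$. By the
Koszul complex and Kodaira vanishing, the restriction
\[
H^0(Y,D')\to H^0(W,D'|_W)
\]
is surjective whenever $D'-iF_1-jF_2$ is ample for all $0\leq i,j\leq3$. This
applies to $D'=D$ and to $D'=D-F_1-F_2$. In particular $D-F_1-F_2$ is base point
free.

Let $\zeta\subset Y$ be a subscheme of length two. If $\zeta$ lies in a fibre of
$\psi$, then $D$ separates $\zeta$ by the above surjectivity. Otherwise
$F_1+F_2$ separates $\zeta$, and so does $D$, because $D-F_1-F_2$ is base point
free. Hence $D$ is very ample, and Proposition \ref{prop:deform} applies.
\end{proof}

\begin{remark}\label{rem:sharp}
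The condition $e\geq2$ matters. For $e=1$ and $d\geq2$, Proposition
\ref{prop:exist} gives a variety with Picard group $\bZ F_1\oplus\bZ F_2$ on
which $D=dF_1+F_2$ is ample and $F_1$ is nef. On a smooth fibre of the fibration
defined by $F_1$, the line bundle $D$ induces a polarization of type $(1,2,2)$,
see \cite[Section 7]{MR}. Such polarizations have base points \cite{NR}. So
$\cM_{d,1}$ contains pairs whose polarization is not base point free.
\end{remark}

\section{Nef line bundles on O'Grady's sixfold}\label{sec:example}

From now on $X$ is the variety of Section \ref{ssec:OG}. The aim of this section
and the next two is the following theorem.

\begin{theorem}\label{thm:example}
Every nef line bundle on $X$ is base point free.
\end{theorem}

\begin{notation*}
Set $H\coloneqq\mu(\Theta)$ and $\delta\coloneqq\alpha+B$. By Proposition
\ref{prop:H2}, the classes $H,\delta,\alpha$ form an orthogonal basis of
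$\Pic(X)$, with squares $2,-2,-2$. There is an isometry
$H^2(X,\bZ)\cong\Lambda$ which sends $\delta,\alpha$ to $\eps_1,\eps_2$ and $H$
to a primitive element of $U^{\oplus3}$. Define
\[
L\coloneqq H-\delta,\qquad N\coloneqq2H-\delta-\alpha=B+2L.
\]
Then $H,L,N$ is another basis of $\Pic(X)$, and
\[
q(L)=0,\quad q(N)=4,\quad(H,L)=(N,L)=2,\quad(H,N)=4,\quad(H,B)=(N,B)=0.
\]
\end{notation*}

We begin with $H$. For $x\in J$, let $C_x\coloneqq C+x$.

\begin{lemma}\label{lem:restrict}
Let $E$ be a semistable sheaf parametrized by $M$. For generic $x\in J$, the
sheaf $E$ is locally free along $C_x$ and $E|_{C_x}$ is semistable.
\end{lemma}
\begin{proof}
A generic translate of $C$ avoids any given finite set, and semistability is an
open condition. It is therefore enough to find one $x$ such that
$V\coloneqq E^{\vee\vee}$ is semistable on $C_x$. The bundle $V$ is slope
semistable, and $c_2(V)\leq2$.

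If $V$ is not slope stable, then outside a finite set it is an extension of two
line bundles of slope zero. These are numerically trivial, as
$\NS(J)=\bZ\cdot\Theta$, and the claim follows.

Let $V$ be slope stable, and suppose that $V|_{C_x}$ has a quotient line bundle
$Q$ of degree $k\leq-1$. The kernel $V'$ of $V\to Q$ has $c_1(V')=-\Theta$ and
$c_2(V')=c_2(V)+k$. Every invertible subsheaf of $V'\subset V$ has class
$l\Theta$ with $l\leq-1$, so $V'$ is slope stable. Bogomolov's inequality reads
$4(c_2(V)+k)\geq\Theta^2=2$, which forces
\begin{equation}\label{eq:k}
c_2(V)=2\qquad\text{and}\qquad k=-1.
\end{equation}

Assume now that $V|_{C_x}$ is unstable for every $x$. Let $\mathcal V$ be the
pullback of $V$ under the addition $J\times C\to J$, viewed as a family of
bundles on $C$ with base $J$. Consider the relative Quot scheme of quotients of
$\mathcal V$ of rank one and degree $-1$. By \eqref{eq:k} these quotients have no
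torsion, and by the uniqueness of the Harder--Narasimhan filtration there is
exactly one of them for each $x$. So the reduced Quot scheme is proper and
bijective over $J$, and hence isomorphic to $J$. The universal quotient is a line
bundle on $J\times C$. Restricting it to $J\times\{p\}$ shows that $V$ has a
quotient line bundle, say of class $l\Theta$. Then $c_2(V)=-2l^2\leq0$, which
contradicts \eqref{eq:k}.
\end{proof}

\begin{proposition}\label{prop:H}
The line bundle $H$ is base point free.
\end{proposition}
\begin{proof}
Let $\xi$ be a line bundle of degree one on $C_x$, regarded as a sheaf on $J$.
Its Chern character is $(0,\Theta,0)$, so $\chi(E\otimes^{\mathbf L}\xi)=0$ for
all $[E]\in M$. The inverse of the determinant of cohomology of
$E\otimes^{\mathbf L}\xi$ defines a line bundle on $M$. It has a canonical
section, which does not vanish at $[E]$ if $H^*(J,E\otimes^{\mathbf L}\xi)=0$
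(see \cite[Sections 8.1 and 8.2]{HL}). By Grothendieck--Riemann--Roch, the
pullback of this line bundle to $X$ has class $\mu(\Theta)$. It is therefore
isomorphic to $H$, for every choice of $x$ and $\xi$.

Given $[E]\in M_0$, choose $x$ as in Lemma \ref{lem:restrict}. By a theorem of
Raynaud \cite{Ray}, a semistable bundle of rank two and degree zero on a smooth
curve of genus $g$ has no cohomology after tensoring with a generic line bundle
of degree $g-1$. A generic $\xi$ on $C_x$ thus gives a section of $H$ which
vanishes at no point over $[E]$.
\end{proof}

\begin{lemma}\label{lem:nef}
The cone $\Nef(X)$ is spanned by $H$, $L$ and $N$.
\end{lemma}
\begin{proof}
The cone $\mathcal K$ spanned by $H,L,N$ is given by the inequalities
\[
(\,\cdot\,,\alpha)\geq0,\qquad(\,\cdot\,,B)\geq0,\qquad
(\,\cdot\,,H-\delta-\alpha)\geq0,
\]
and these three classes are wall classes.

Let $w=aH-b\delta-c\alpha$ be any wall class, with the sign chosen such that
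$a\geq0$. Then $b^2+c^2\leq a^2+2$, and the products of $w$ with $H$, $L$, $N$
are
\[
2a,\qquad2(a-b),\qquad2(2a-b-c).
\]
If $a\geq1$, then $|b|,|c|\leq a$, so all three are non-negative. If $a=0$, then
$|b|,|c|\leq1$, so $b$ and $b+c$ do not have opposite signs. Hence $w^\perp$ does
not meet the interior of $\mathcal K$, which is therefore a chamber.

By Proposition \ref{prop:H} there are ample classes arbitrarily close to $H$.
They are positive on $2\alpha$ and $B$, which are effective, and on
$H-\delta-\alpha$, because $(H,H-\delta-\alpha)=2$. So they lie in the interior
of $\mathcal K$, and Theorem \ref{thm:MR} gives $\Nef(X)=\mathcal K$.
\end{proof}

The remaining generator is treated in Section \ref{sec:N}, where we prove:

\begin{proposition}\label{prop:N}
The line bundle $N$ is base point free.
\end{proposition}

\begin{proof}[Proof that Proposition \ref{prop:N} implies Theorem
\ref{thm:example}]
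Since $H,L,N$ is a basis of $\Pic(X)$, Lemma \ref{lem:nef} shows that every nef
line bundle is a combination of these three with non-negative integer
coefficients. They are base point free by Proposition \ref{prop:H}, Theorem
\ref{thm:fibration} and Proposition \ref{prop:N}, respectively.
\end{proof}

\section{The geometry of the divisor of non-locally free sheaves}
\label{sec:geometry}

The facet of $\Nef(X)$ spanned by $H$ and $N$ is dual to an extremal ray of the
cone of curves. The class $L$ is positive on this ray, so $B=N-2L$ is negative on
it. The contraction theorem \cite[Theorem 3.7]{KM}, applied to the klt pair
$(X,\eps B)$ with $0<\eps\ll1$, yields a birational contraction
\[
c\colon X\to\overline X
\]
whose exceptional locus lies in $B$. Both $L$ and $-B$ are $c$-ample. Every
$D=aH+bN$ with $a,b\in\bZ$ descends to a line bundle on $\overline X$, which we
denote by the same letter and which is ample if $a,b>0$. Let $Z\coloneqq c(B)$,
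with its reduced structure. The group $G$ acts on $\overline X$ and on $Z$.

Let $S_1$ and $S_2$ be the Kummer K3 surfaces of $J$ and $\Jh$, that is, the
minimal resolutions of $J/\pm1$ and $\Jh/\pm1$. The groups $G_1\coloneqq J[2]$
and $G_2\coloneqq\Jh[2]$ act on them by translations, faithfully and preserving
the two-forms. In this section we prove:

\begin{proposition}\label{prop:Z}
There is a $G$-equivariant isomorphism $Z\cong S_1\times S_2$. Under this
isomorphism $N|_Z=N_1\boxtimes N_2$, where $N_i$ is very ample on $S_i$ with
$h^0(S_i,N_i)=6$.
\end{proposition}

We avoid a local analysis of $B$ over the singular points of $M_0$. Instead we
determine the Hilbert polynomial and the birational type of $Z$, and compare the
two.

\begin{lemma}\label{lem:chiZ}
One has $Rc_*\dO_B=\dO_Z$, and $\chi(Z,D)=(q(D)+2)^2$ for all
$D\in\bZ H\oplus\bZ N$. Moreover $\dim Z=4$, and the generic fibre of $B\to Z$ is
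a smooth rational curve.
\end{lemma}
\begin{proof}
By relative Kawamata--Viehweg vanishing, $\dO_X$ and $\dO_X(-B)$ have no higher
direct images. Since $c_*\dO_X(-B)$ is the ideal sheaf of $Z$, the first claim
follows. As $q(D-B)=q(D)-4$, Proposition \ref{prop:RR} gives, with
$t\coloneqq\frac12q(D)$,
\[
\chi(Z,D)=\chi(X,D)-\chi(X,D-B)=4\binom{t+3}3-4\binom{t+1}3=4(t+1)^2.
\]
Applying this to the multiples of $H+N$ shows that $\dim Z=4$.

By base change, a generic fibre $\Gamma$ of $B\to Z$ is a Gorenstein curve with
$\chi(\dO_\Gamma)=1$. By adjunction its dualizing sheaf is
$B|_\Gamma=-2L|_\Gamma$. Hence the ample line bundle $L|_\Gamma$ has degree one.
So $\Gamma$ is integral of arithmetic genus zero.
\end{proof}

\begin{lemma}\label{lem:birational}
The variety $Z$ is $G$-equivariantly birational to $S_1\times S_2$.
\end{lemma}
\begin{proof}
Let $x\in J$ and $P\in\Jh$ not be two-torsion points. Consider the kernel $E$ of
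a surjection
\[
P\oplus P^{-1}\to\bC_x\oplus\bC_{-x}
\]
all four of whose components are non-zero. The only invertible subsheaves of
slope zero in $P\oplus P^{-1}$ are the two summands. Their intersections with $E$
have Euler characteristic $-2$, while $\frac12\chi(E)=-1$. So $E$ is stable, and
it defines a point of $B$.

For fixed $x$ and $P$, the isomorphism classes of these sheaves are parametrized
by the quotient of $(\bC^*)^4$ by the rescalings of rows and columns, which is
$\bC^*$. The sheaf $E$ determines $\{\pm x\}$ and $\{P^{\pm1}\}$. These sheaves
therefore form a five-dimensional family, which is dense in $B$. We obtain a
dominant $G$-equivariant rational map
\[
\rho\colon B\dashrightarrow S_1\times S_2,\qquad
E\mapsto(\{\pm x\},\{P^{\pm1}\}),
\]
whose generic fibre is irreducible.

Since $S_1\times S_2$ is not uniruled, $\rho$ contracts the generic fibre of
$B\to Z$. So it factors through a dominant map $Z\dashrightarrow S_1\times S_2$
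between fourfolds. This map has degree one, because the generic fibre of $\rho$
is irreducible.
\end{proof}

\begin{lemma}\label{lem:morphism}
The normalization $Z^\nu$ of $Z$ has rational singularities, and the birational
map $\varphi\colon S_1\times S_2\dashrightarrow Z^\nu$ is a morphism.
\end{lemma}
\begin{proof}
The variety $\overline X$ has symplectic singularities, and its singular locus is
$Z$. By \cite[Theorem 2.3]{Kal}, the normalization of a component of the singular
locus of a symplectic variety is again a symplectic variety. Hence $Z^\nu$ has
trivial canonical class and rational Gorenstein singularities \cite{Bea}, which
are in particular canonical.

Let $p\colon W\to S_1\times S_2$ and $r\colon W\to Z^\nu$ be a resolution of
$\varphi$. Both targets have trivial canonical class, so a divisor on $W$ has the
same discrepancy over both. Since $p$-exceptional divisors have positive
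discrepancy, they are also $r$-exceptional.

Let $A$ be very ample on $Z^\nu$, and let $A'\coloneqq p_*r^*A$. The linear
system $|A'|$ has no fixed component. As the $S_i$ are regular surfaces,
$A'=A_1\boxtimes A_2$ with $A_i\in\Pic(S_i)$. By the K\"unneth formula the
$|A_i|$ have no fixed components either, so $A'$ is nef. Write
$p^*A'=r^*A+\Delta$, with $\Delta$ effective and $p$-exceptional. Then $\Delta$
is $r$-exceptional and $r$-nef, so $\Delta=0$ by the negativity lemma
\cite[Lemma 3.39]{KM}. It follows that $r$ contracts the fibres of $p$, which
means that $\varphi$ is a morphism.
\end{proof}

We also need the invariant line bundles on the Kummer surfaces.

\begin{lemma}\label{lem:kummer}
The square of a $G_i$-invariant class in $\Pic(S_i)$ is divisible by four. A nef
$G_i$-invariant class of square $8$ is very ample.
\end{lemma}
\begin{proof}
The space $\Pic(S_i)_\bQ$ is spanned by the exceptional curves
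$E_1,\dots,E_{16}$ and the hyperplane class $h$ of the Kummer quartic. The group
$G_i$ fixes $h$ and permutes the $E_j$ transitively. The class
$\eta\coloneqq\frac12\sum E_j$ is integral, and $h^2=4$, $h\cdot\eta=0$,
$\eta^2=-8$.

An invariant class has the form $xh-y\eta$ with $x,y\in\bQ$. Intersecting with
$E_1$ shows that $y\in\bZ$. Then $xh$ is integral, and $x\in\bZ$ because a class
of square four in an even lattice is primitive. The square of $xh-y\eta$ is
$4(x^2-2y^2)$, which proves the first claim.

Suppose that $xh-y\eta$ is nef and $x^2-2y^2=2$. Intersecting with $E_1$ gives
$y\geq0$. A trope of the Kummer quartic is a conic through six nodes, and
intersecting with it gives $2x\geq3y$. Hence $y^2\leq8$, and the only solution is
$(x,y)=(2,1)$. The class $2h-\eta$ gives the classical embedding of the Kummer
surface of a Jacobian as a smooth intersection of three quadrics in $\bP^5$
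\cite[Chapter 6]{GH}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
For $D\in\bZ H\oplus\bZ N$, write $D_1\boxtimes D_2$ for its pullback to
$S_1\times S_2$. The class $D_i$ is $G_i$-invariant, and it is nef if $D$ is. By
Lemma \ref{lem:kummer}, $Q_i(D)\coloneqq D_i^2$ is a quadratic form with values
in $4\bZ$. Lemmas \ref{lem:morphism} and \ref{lem:chiZ} give
\begin{equation}\label{eq:hilb}
\begin{split}
\chi(Z^\nu,kD)&=\big(\tfrac12k^2Q_1(D)+2\big)\big(\tfrac12k^2Q_2(D)+2\big),\\
\chi(Z,kD)&=\big(k^2q(D)+2\big)^2.
\end{split}
\end{equation}
For $D$ ample on $\overline X$, these polynomials in $k$ have the same leading
coefficient. Thus $Q_1Q_2=4q^2$ as polynomials on $\bZ H\oplus\bZ N$.

The binary form $q(aH+bN)=2(a^2+4ab+2b^2)$ is irreducible over $\bQ$, so $Q_1$
and $Q_2$ are rational multiples of $q$. The numbers $Q_1(H)$ and $Q_2(H)$ are
non-negative multiples of four with product $16$. Therefore both are equal to
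four, and
\[
Q_1=Q_2=2q.
\]
Now \eqref{eq:hilb} shows that $Z$ and $Z^\nu$ have the same Hilbert polynomial.
Hence $\dO_{Z^\nu}/\dO_Z=0$, that is, $Z$ is normal.

Finally, $N_i$ is nef and invariant of square $2q(N)=8$. It is very ample by
Lemma \ref{lem:kummer}, and $h^0(S_i,N_i)=6$. Since $\varphi^*N$ is ample, the
birational morphism $\varphi\colon S_1\times S_2\to Z$ is finite, and so it is an
isomorphism.
\end{proof}

\section{The line bundle of square four and divisibility two}\label{sec:N}

The line bundle $N|_Z$ is very ample, but not all of its sections extend to $X$.
We show that a $G$-orbit imposes more conditions than there are missing sections.

\begin{lemma}\label{lem:codim}
The image $R$ of the restriction $H^0(X,N)\to H^0(B,N)=H^0(Z,N)$ has codimension
six.
\end{lemma}
\begin{proof}
Since $N$ is big and nef, Proposition \ref{prop:RR} gives
$h^0(X,N)=4\binom53=40$. The kernel of the restriction is $H^0(X,2L)$, which has
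dimension $10$ by Theorem \ref{thm:fibration}. So $\dim R=30$, whereas
$h^0(Z,N)=36$ by Proposition \ref{prop:Z}.
\end{proof}

\begin{lemma}\label{lem:span}
In the embedding of $S_i$ by $|N_i|$, no $G_i$-orbit is contained in a line.
\end{lemma}
\begin{proof}
The group $G_i\cong(\bZ/2\bZ)^4$ acts on $\bP^5$ by projective transformations.
An elementary abelian $2$-subgroup of $\mathrm{PGL}_2(\bC)$ has order at most
four, so an orbit contained in a line has at most four points.

On the other hand, the stabilizer of a point of $S_i$ acts faithfully on the
tangent space and preserves the two-form. It therefore embeds in
$\mathrm{SL}_2(\bC)$, which has only one element of order two. So every orbit has
at least eight points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:N}]
Suppose that $N$ has a base point. As $N=B+2L$ and $L$ is base point free, this
point lies on $B$. Let $(z_1,z_2)\in S_1\times S_2=Z$ be its image. The base
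locus of $N$ is $G$-invariant, so all sections in $R$ vanish on
$G_1z_1\times G_2z_2$.

Let $W_i\subset H^0(S_i,N_i)^\vee$ be the span of the evaluations at the points
of $G_iz_i$. Then the subspace
\[
W_1\otimes W_2\subset H^0(S_1,N_1)^\vee\otimes H^0(S_2,N_2)^\vee=H^0(Z,N)^\vee
\]
annihilates $R$. By Lemma \ref{lem:span} each $W_i$ has dimension at least three.
So $R$ has codimension at least nine, which contradicts Lemma \ref{lem:codim}.
\end{proof}

With this, Theorem \ref{thm:example} is established.

\section{Generic base point freeness in all cases}\label{sec:final}

\begin{theorem}\label{thm:main}
Let $\cM_{d,m}$ be a non-empty moduli space of polarized irreducible symplectic
varieties of OG6-type. For a generic pair $(Y,D)\in\cM_{d,m}$, the line bundle
$D$ is base point free.
\end{theorem}
\begin{proof}
Proposition \ref{prop:divone} covers $m=1$ and $d\geq2$. By Lemma
\ref{lem:orbits}, the remaining cases are those in the first column of the
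following table, where $j\geq0$.
\[
\begin{array}{c|l}
(d,m)&\text{line bundle on }X\\ \hline
(1,1)&H\\
(4j+2,\,2)&N+2jL=(2j+2)H-(2j+1)\delta-\alpha\\
(4j+3,\,2)&H+(2j+1)L=(2j+2)H-(2j+1)\delta
\end{array}
\]
Each line bundle in the second column is primitive of square $2d$, and it has
divisibility $m$ by \eqref{eq:div}. It is nef by Lemma \ref{lem:nef}, and hence
base point free by Theorem \ref{thm:example}. Proposition \ref{prop:deform} now
gives the result.
\end{proof}

\end{document}
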